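\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\newtheorem*{theoremprime}{Theorem 1$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\dba}{\mathrm{per}(A)}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\uSdim}{\overline{\mathbb{S}\mathrm{dim}}\,}
\newcommand{\lSdim}{\underline{\mathbb{S}\mathrm{dim}}\,}

\begin{document}

\title[A short proof of the entropy formula]{A short proof of the entropy formula for the Serre functor of a surface with stops}
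\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Elagin and Schroll expressed the entropy of the Serre functor of a partially wrapped Fukaya category of a surface through the winding numbers and the numbers of stops of the boundary components. We give an elementary proof of their formula. A graded gentle algebra $A$ embeds in a product $E$ of matrix algebras with cokernel $DA$, and the Serre functor permutes the rows of $E$ up to shift. This replaces the geometric description of morphisms and of the Auslander--Reiten translation. The argument also computes the categorical entropy when $A$ is not homologically smooth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK14} attached to an exact endofunctor $F$ of a triangulated category its \emph{categorical entropy} $H_t(F)$. It measures how many cones are needed to build $F^N(G)$ from a generator $G$ as $N$ grows. A companion function $h_t(F)$ measures the growth of the graded space of morphisms from $G$ to $F^N(G)$. For the Serre functor $\SSS$ both are invariants of the category itself, closely tied to the Serre dimensions of Elagin and Lunts \cite{EL21}.

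Chang, Elagin and Schroll \cite{CES25} computed these invariants for partially wrapped Fukaya categories of surfaces, and Ciborski \cite{C25} independently treated derived discrete algebras. The purpose of this paper is to give a simpler proof of the main theorem of \cite{CES25}.

Consider a compact connected oriented surface $\Sigma$ with a line field $\eta$ and a finite set $M$ of stops. Write $\partial_1,\dots,\partial_b$ for its boundary components, $m_i\ge 1$ for the number of stops on $\partial_i$, and $\omega_i$ for the winding number of $\partial_i$. Put
$$\Omega=\Big\{\frac{\omega_1}{m_1},\dots,\frac{\omega_b}{m_b},0\Big\}.$$

\begin{theoremintro}[{\cite[Theorem 1]{CES25}}]\label{thm:1}
If $\Sigma$ is not a disc and all stops lie on the boundary, then the Serre functor of the partially wrapped Fukaya category $\mathcal W(\Sigma,M,\eta)$ has entropy
\begin{equation*}
H_t(\SSS)=\begin{cases}(1-\min\Omega)\,t,& t\ge 0,\\ (1-\max\Omega)\,t,& t\le 0.\end{cases}
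\end{equation*}
\end{theoremintro}

By \cite{HKK17,LP20}, this category is the perfect derived category $\dba$ of a graded gentle algebra $A$ with geometric model $(\Sigma,M,\eta)$. So Theorem~\ref{thm:1} is a special case of the next statement, which allows interior stops, that is, algebras that are not homologically smooth.

\begin{theoremprime}[Theorem~\ref{thm:main}]
Let $A$ be a finite-dimensional graded gentle algebra whose surface is not a disc with at most one interior stop. Then on $\dba$, for all $t\in\mathbb R$,
$$H_t(\SSS)=h_t(\SSS)=\max_{\omega\in\Omega}\,(1-\omega)t.$$
\end{theoremprime}

The formula for $h_t$ is \cite[Theorem 2.10]{CES25}, stated there for $\tau=\SSS[-1]$. The formula for $H_t$ is obtained there only for smooth $A$. We also recover the Serre dimensions \cite[Theorem 2]{CES25}.

\begin{theoremintro}[Theorem~\ref{thm:dim}]\label{thm:2}
For $A$ as in Theorem 1$'$, the upper Serre dimension of $\dba$ is $1-\min\Omega$ and the lower one is $1-\max\Omega$.
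\end{theoremintro}

The proof in \cite{CES25} rests on two theorems of \cite{OPS18}, which build on \cite{ALP16,B11}: intersections of curves give a basis of morphisms, and $\tau$ moves the endpoints of arcs. One puts arcs in minimal position with their translates, computes the degrees of the intersections, and passes from $h_t$ to $H_t$ by a comparison theorem of \cite{DHKK14}. We use none of these results. From the literature on surfaces we take only the dictionary needed to state the theorem for an algebra, recalled in Section~\ref{sec:surfaces}.

We embed $A$ in a product $E$ of full matrix algebras and check three facts directly on matrix units.
\begin{enumerate}
\item There is an exact sequence $0\to A\to E\to DA\to 0$. Thus $\tau^NA$ is built from $A$ and $E,\tau E,\dots,\tau^{N-1}E$.
\item Each row $V$ of $E$ satisfies $\tau^{m_i}V\cong V[-\omega_i]$ for some $i$. This gives the slopes $\omega_i/m_i$.
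\item The module $E$ does not generate $\dba$. This gives the slope $0$, and it is the only place where the hypothesis on $\Sigma$ is used.
\end{enumerate}

Several ingredients have earlier sources. Gentle algebras are described by triangular matrices in \cite{BD17}. On dimension vectors, (1) reflects the description of the symmetrized Cartan matrix by an incidence matrix in \cite{JM24}. It can also be seen as an algebraic counterpart of Sylvan's theorem that wrapping once is a spherical twist \cite{S19}. For trivial gradings, the periodicity in (2) goes back to Avella-Alaminos and Geiss \cite{AG08}, see also \cite{GZ19}. The test objects for (3) are the string complexes of \cite{BM03}. Our final estimate follows the method used for spherical twists by Ouchi \cite[Theorem 3.1]{O17} and Kim \cite[Theorems 1.6, 1.7]{K21}, which was applied to Serre dimensions in \cite{KP21}. Ouchi and Kim obtain the lower bound $0$ by assuming that some non-zero object is orthogonal to the twisting objects, and (3) takes the place of that assumption. All of these steps are proved below.

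\section{Preliminaries}

We work over an arbitrary field $k$, and $D$ denotes the graded $k$-dual. A finite-dimensional graded algebra $A$ is regarded as a dg algebra with zero differential. Modules are right modules unless stated otherwise. We write $\Hom^\bullet(X,Y)=\bigoplus_n\Hom(X,Y[n])$ for morphisms in the derived category, and $\Hom_A(X,Y)$ for the complex of $A$-linear maps. The Serre functor of $\dba$ is $\SSS=D\,\mathbf R\Hom_A(-,A)$, and $\tau=\SSS[-1]$. Thus
\begin{equation}\label{eq:dual}
\SSS A=DA,\qquad \Hom(X,DA[-n])\cong DH^n(X).
\end{equation}

\subsection{Entropy}

Fix $t\in\mathbb R$ and let $X\in\dba$. A \emph{tower} for $X$ is a chain of morphisms $0=T_0\to T_1\to\dots\to T_r=X\oplus X'$ whose cones are shifts $A[d_1],\dots,A[d_r]$. Let $\delta_t(X)$ be the infimum of $\sum_je^{d_jt}$ over all towers for $X$, and put
$$\pi_t(X)=\sum_{n\in\Z}\dim H^n(X)\,e^{-nt}.$$

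\begin{definition}[\cite{DHKK14}]
For an exact endofunctor $F$ of $\dba$, set
$$H_t(F)=\lim_{N\to\infty}\frac1N\log\delta_t(F^NA),\qquad h_t(F)=\lim_{N\to\infty}\frac1N\log\pi_t(F^NA).$$
\end{definition}

The shift $[1]$ multiplies $\delta_t$ and $\pi_t$ by $e^t$. Both are subadditive on triangles: for $\delta_t$ one concatenates towers, and for $\pi_t$ one uses the long exact sequence. Applying an exact endofunctor $F$ to a tower for $X$ therefore gives
\begin{equation}\label{eq:compare}
\pi_t(FX)\le \delta_t(X)\,\pi_t(FA).
\end{equation}
Taking $F=\mathrm{id}$, we see that $0<\delta_t(X)<\infty$ for $X\ne0$.

\subsection{Graded marked surfaces and graded gentle algebras}\label{sec:surfaces}

From now on $A$ is a connected finite-dimensional graded gentle algebra. We recall how it is read off from its surface $\Sigma$, see \cite{HKK17,LP20,OPS18} or the summary in \cite[Section 1.2]{CES25}.

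On $\partial_i$ the stops alternate with $m_i$ further marked points, called $\circ$-points. The $\circ$-points are the vertices of an embedded graph $\Delta$ which cuts $\Sigma$ into polygons, each containing exactly one stop. A polygon has one side on $\partial\Sigma$ if its stop is on the boundary, and none otherwise. In particular, the complement of the interior stops deformation retracts onto $\Delta$.

The half-edges of $\Delta$ at a $\circ$-point form a non-empty set, linearly ordered anticlockwise. The notation $g<h$ always refers to half-edges at the same point. We write $h^+$ for the successor of $h$, if there is one, and $\bar h$ for the other half of the edge containing $h$. Let
$$E=\prod_p \mathrm{Mat}_{\mathrm{val}(p)}(k),$$
where $p$ runs over the $\circ$-points and $\mathrm{val}(p)$ is the number of half-edges at $p$. This algebra has a basis of matrix units $x_{gh}$, indexed by pairs of half-edges at the same point. Then $A$ is the subalgebra of $E$ with basis
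\begin{equation}\label{eq:basis}
e_h=e_{\bar h}=x_{hh}+x_{\bar h\bar h}\quad(\text{one for each edge}),\qquad x_{gh}\quad(g<h).
\end{equation}
This restates the usual presentation: the vertices of the quiver are the edges, the arrows are the angles $x_{hh^+}$, and two consecutive arrows compose to zero exactly when they meet their common edge at opposite ends. The grading of $A$ extends to $E$ by $|x_{hg}|=-|x_{gh}|$.

Let $p$ be a $\circ$-point and $h_1$ the first half-edge at $p$. Following the sides of the polygon that lies between $h_1$ and the boundary, we obtain a sequence
\begin{equation}\label{eq:face}
w_p=(h_1,\dots,h_r),\qquad h_{j+1}=(\bar h_j)^+.
\end{equation}
It ends when $\bar h_r$ is the last half-edge at its $\circ$-point $p'$. This point is the other end of the boundary side of the polygon, so $p\mapsto p'$ permutes the $\circ$-points of each $\partial_i$ cyclically. Put
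$$s_p=\sum_{j=1}^{r-1}\big(1-|x_{\bar h_jh_{j+1}}|\big),\qquad \mu_p=|x_{fl}|,$$
where $f$ and $l$ are the first and last half-edges at $p$. The combinatorial formula for winding numbers (\cite{LP20}; it is the definition \cite[(2.1)]{CES25} with its terms regrouped) reads
\begin{equation}\label{eq:winding}
\omega_i=\sum_{p\in\partial_i}(1-\mu_p-s_p).
\end{equation}
Reversing the orientation of $\Sigma$ replaces $A$ by its opposite and leaves $m_i$ and \eqref{eq:winding} unchanged, so the choice between left and right modules is immaterial.

\subsection{String complexes}

A \emph{walk} is a sequence $w=(h_1,\dots,h_r)$ of half-edges such that, for each $j<r$, the half-edges $\bar h_j$ and $h_{j+1}$ are distinct and lie at the same point. In other words, it is an edge path in $\Delta$ without backtracking. Its $j$-th turn is \emph{up} if $\bar h_j<h_{j+1}$ and \emph{down} otherwise.

\begin{definition}[cf.\ \cite{BM03}]
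Let $P_w=\bigoplus_{j=1}^ry_jA$, where $y_jA$ is a shifted copy of $e_{h_j}A$ with generator $y_j$. The differential $d$ is right $A$-linear and has one component for each turn:
$$y_{j+1}\mapsto y_j\,x_{\bar h_jh_{j+1}}\quad(\text{up}),\qquad\qquad y_j\mapsto y_{j+1}\,x_{h_{j+1}\bar h_j}\quad(\text{down}).$$
We set $|y_1|=0$. The other degrees are determined by the condition $|d|=1$.
\end{definition}

We have $d^2=0$ because $x_{gh}x_{\bar hg'}=0$. The components of $d$ form no oriented cycle, so $P_w$ is an iterated cone of shifted projectives. Hence it is perfect, and $\Hom_A(P_w,X)$ computes $\Hom^\bullet(P_w,X)$.

\section{Main results}

\subsection{Key technical results}

The three lemmas of this subsection are the three facts listed in the introduction.

\begin{lemma}\label{lem:sequence}
There is an exact sequence of graded $A$-modules $0\to A\to E\to DA\to 0$.
\end{lemma}

\begin{proof}
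Choose signs $\varepsilon_h=\pm1$ with $\varepsilon_{\bar h}=-\varepsilon_h$, and define $\varphi\colon E\to k$ by $\varphi(\sum c_{gh}x_{gh})=\sum_h\varepsilon_hc_{hh}$. The pairing $(x,y)\mapsto\varphi(xy)$ on $E$ is non-degenerate and has degree zero. So $x\mapsto\varphi(x\,\cdot)|_A$ is a surjection of graded right $A$-modules $E\to DA$. Its kernel contains $A$, because $\varphi$ vanishes on $A$. By \eqref{eq:basis} we have $\dim E=2\dim A$, so the kernel equals $A$.
\end{proof}

Since $DA=\tau A[1]$, applying $\tau^j$ to this sequence gives triangles
\begin{equation}\label{eq:triangle}
\tau^jE[-1]\to\tau^{j+1}A\to\tau^jA\to\tau^jE\qquad(j\ge0).
\end{equation}

For a $\circ$-point $p$ with first half-edge $f$, let $V_p$ be the $A$-module $x_{ff}E$, the first row of the block at $p$. For any half-edge $h$ at $p$, left multiplication by $x_{fh}$ is an isomorphism
\begin{equation}\label{eq:rows}
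x_{hh}E\cong V_p[\,|x_{fh}|\,].
\end{equation}
Thus $E$ is a direct sum of shifts of the modules $V_p$, and each of them occurs.

\begin{lemma}\label{lem:periodic}
The module $V_p$ is perfect and $\SSS V_p\cong V_{p'}[s_p+\mu_{p'}]$. Consequently, $\tau^{m_i}V_p\cong V_p[-\omega_i]$ for $p\in\partial_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:basis}, the kernel of left multiplication by a matrix unit $x_{gh}$ on $e_hA$ is spanned by the $x_{\bar hg'}$ with $g'>\bar h$. So it is $x_{\bar h\bar h^+}A$, or zero if $\bar h$ is last. Let $w_p=(h_1,\dots,h_r)$ be as in \eqref{eq:face}, and put $\alpha_j=x_{\bar h_jh_{j+1}}$, $f=h_1$ and $l=\bar h_r$. Since $f$ is first at $p$ and $l$ is last at $p'$, we get an exact sequence
$$0\to e_{h_r}A\xrightarrow{\alpha_{r-1}\cdot}\cdots\xrightarrow{\alpha_1\cdot}e_{h_1}A\xrightarrow{x_{ff}\cdot}x_{ff}E\to0.$$
The same computation with columns in place of rows gives an exact sequence of left modules
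$$0\to Ae_{h_1}\xrightarrow{\cdot\alpha_1}\cdots\xrightarrow{\cdot\alpha_{r-1}}Ae_{h_r}\xrightarrow{\cdot x_{ll}}Ex_{ll}\to0.$$
The first sequence says that $V_p$ is quasi-isomorphic to $P_{w_p}$. In this dg module $|y_{j+1}|=|y_j|+|\alpha_j|-1$, so $|y_r|=-s_p$. Up to signs, the differential of $\Hom_A(P_{w_p},A)$ consists of the maps $\cdot\alpha_j$. The second sequence therefore says that $\Hom_A(P_{w_p},A)$ is quasi-isomorphic to its quotient $Ex_{ll}[-s_p]$. Multiplication $x_{ll}E\times Ex_{ll}\to kx_{ll}$ identifies $D(Ex_{ll})$ with $x_{ll}E$, so by \eqref{eq:rows}
$$\SSS V_p\cong x_{ll}E[s_p]\cong V_{p'}[s_p+\mu_{p'}].$$
For the last claim, go once around $\partial_i$ and use \eqref{eq:winding}.
\end{proof}

\begin{lemma}\label{lem:proper}
If $\Sigma$ is not a disc with at most one interior stop, then $DA$ does not lie in the thick subcategory $\thick(E)$ generated by $E$.
\end{lemma}

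\begin{proof}
The objects $X$ for which $\dim\Hom^\bullet(P_w,X)$ is bounded, as $w$ runs over all walks, form a thick subcategory. We show that it contains $E$ but not $DA$.

Ignoring degrees, we have
$$\Hom_A(P_w,E)=\bigoplus_{j=1}^rEe_{h_j}=\bigoplus_{j=1}^r\big(Ex_{h_jh_j}\oplus Ex_{\bar h_j\bar h_j}\big).$$
The $j$-th turn contributes to the differential an isomorphism, in one direction or the other, between the column $Ex_{\bar h_j\bar h_j}$ of the $j$-th summand and the column $Ex_{h_{j+1}h_{j+1}}$ of the next. So all columns but the first and the last cancel in pairs, and $\dim\Hom^\bullet(P_w,E)\le2\dim E$.

By \eqref{eq:dual} it remains to find walks for which $\dim H^\bullet(P_w)$ is unbounded. In the complement of the interior stops, choose a loop that is neither contractible nor freely homotopic to a multiple of a small circle around an interior stop. If $\Sigma$ is not a disc, any loop that is non-contractible in $\Sigma$ will do. If $\Sigma$ is a disc with at least two interior stops, take its boundary. Push the loop into $\Delta$ and remove all backtracking cyclically. This gives a non-empty closed walk $c$ whose powers $c^n$ are walks. We claim that $\dim H^\bullet(P_{c^n})\ge n$.

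\textbf{Case 1:} $c$, read cyclically, has turns of both kinds. Then some $h_j$ is preceded by a down turn and followed by an up turn, so $dy_j=0$. There is such a generator in each of the $n$ copies of $c$. They are independent in cohomology, because the image of $d$ lies in $P_{c^n}\cdot\operatorname{rad}A$.

\textbf{Case 2:} all turns of $c$ are of one kind. Reversing $c$ if necessary, we may assume that they are up. If $h_{j+1}=(\bar h_j)^+$ for all $j$, then $c$ runs around a polygon with no boundary side, hence around an interior stop, which we have excluded. So $\bar h_j<g<h_{j+1}$ for some $j$ and $g$. The element $y_jx_{\bar h_jg}$ is a cycle, since $x_{\bar h_{j-1}h_j}x_{\bar h_jg}=0$. The component in $y_jA$ of any boundary is a combination of the $y_jx_{\bar h_jg'}$ with $g'\ge h_{j+1}>g$. Hence the $n$ copies of $c$ again give $n$ independent classes.
\end{proof}

The following consequence is obtained in \cite[Lemma 2.8]{CES25} from intersections of arcs.

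\begin{corollary}\label{cor:H1}
Under the hypothesis of Lemma~\ref{lem:proper}, $H^1(\tau^NA)\ne0$ for all $N\ge1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:periodic}, every $\tau^jE$ lies in $\thick(E)$. By \eqref{eq:triangle} and the octahedral axiom, so does the cone of the composition $\tau^NA\to\dots\to\tau A=DA[-1]$. If this composition were zero, then $DA[-1]$ would be a direct summand of its cone, contrary to Lemma~\ref{lem:proper}. Hence $DH^1(\tau^NA)\cong\Hom(\tau^NA,DA[-1])\ne0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{theorem}[Theorem 1$'$]\label{thm:main}
Suppose that the surface of $A$ is not a disc with at most one interior stop. Fix $t\in\mathbb R$ and put $\lambda=\max_{\omega\in\Omega}(-\omega t)$. There are constants $c,C>0$ such that, for all $N\ge1$,
\begin{equation}\label{eq:main}
c\,e^{N\lambda}\le\pi_t(\tau^NA)\le\pi_t(A)\,\delta_t(\tau^NA)\le CNe^{N\lambda}.
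\end{equation}
In particular, $H_t(\tau)=h_t(\tau)=\lambda$ and $H_t(\SSS)=h_t(\SSS)=t+\lambda$.
\end{theorem}

\begin{proof}
The middle inequality is \eqref{eq:compare} with $F=\mathrm{id}$. Let $p\in\partial_i$, and write $j=am_i+u$ with $0\le u<m_i$. Lemma~\ref{lem:periodic} gives $\tau^jV_p\cong\tau^uV_p[-a\omega_i]$. So both $\delta_t(\tau^jV_p)$ and $\pi_t(\tau^jV_p)$ lie between two positive constant multiples of $e^{-jt\omega_i/m_i}$.

For the upper bound, it follows that $\delta_t(\tau^jE)\le C_1e^{j\lambda}$ with $C_1$ independent of $j$. Since $\lambda\ge0$, the triangles \eqref{eq:triangle} give
$$\delta_t(\tau^NA)\le\delta_t(A)+e^{-t}\sum_{j=0}^{N-1}\delta_t(\tau^jE)\le(1+C_1e^{-t})\,Ne^{N\lambda}.$$

For the lower bound, take $p\in\partial_i$ and apply \eqref{eq:compare} to $F=\tau^N$ and $X=V_p$:
$$\pi_t(\tau^NA)\ge\frac{\pi_t(\tau^NV_p)}{\delta_t(V_p)}\ge c_i\,e^{-Nt\omega_i/m_i}$$
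with $c_i>0$ independent of $N$. The remaining element $0$ of $\Omega$ is covered by Corollary~\ref{cor:H1}, which gives $\pi_t(\tau^NA)\ge e^{-t}$. This proves \eqref{eq:main}. The last assertion follows by taking logarithms and using $\SSS^NA=\tau^NA[N]$.
\end{proof}

Since $t+\lambda$ equals $(1-\min\Omega)t$ for $t\ge0$ and $(1-\max\Omega)t$ for $t\le0$, Theorem~\ref{thm:1} is proved as well.

Write $\supp X=\{n\mid H^n(X)\ne0\}$. Computed with the generator $A$, the Serre dimensions of \cite{EL21} are
$$\uSdim\dba=\limsup_{N\to\infty}\frac{-\min\supp\SSS^NA}{N},\qquad \lSdim\dba=\liminf_{N\to\infty}\frac{-\max\supp\SSS^NA}{N}.$$

\begin{theorem}[Theorem~\ref{thm:2}]\label{thm:dim}
Under the hypothesis of Theorem~\ref{thm:main},
$$\uSdim\dba=1-\min\Omega,\qquad\lSdim\dba=1-\max\Omega.$$
\end{theorem}

\begin{proof}
For $p\in\partial_i$, the set $\supp\tau^jV_p$ is non-empty and stays within bounded distance of $j\omega_i/m_i$. By \eqref{eq:triangle}, $\supp\tau^NA$ therefore stays within bounded distance of the interval $[N\min\Omega,N\max\Omega]$. Conversely, applying $\tau^N$ to a fixed tower for $V_p$ shows that $\supp\tau^NA$ has a point within bounded distance of $N\omega_i/m_i$. It also contains $1$, by Corollary~\ref{cor:H1}. So its extreme points are $N\min\Omega+O(1)$ and $N\max\Omega+O(1)$. Passing to $\SSS^NA$ subtracts $N$ from both.
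\end{proof}

\section{Examples and remarks}

\begin{example}
Take one $\circ$-point $p$ with half-edges $1<2<3<4$, where $\bar1=3$ and $\bar2=4$. Then $E=\mathrm{Mat}_4(k)$, and $A$ consists of the upper triangular matrices with diagonal $(a,b,a,b)$. The surface is a torus with one boundary component. Here $w_p=(1,4,3,2)$ passes through each arrow once, so $s_p=3-\mu_p$ and $\SSS V_p\cong V_p[3]$ for every grading. The closed walk $c=(3)$ falls under Case 2 of Lemma~\ref{lem:proper}, with $g=2$. We get $\Omega=\{-2,0\}$ and $H_t(\SSS)=\max(3t,t)$, in agreement with \cite[Example 4.9]{CES25}.
\end{example}

\begin{example}
Take one $\circ$-point $p$ with half-edges $1<2$, where $\bar1=2$. Then $A=k[x]/(x^2)$, and $\Sigma$ is a disc with one interior stop. Now $V_p\cong A$, so $E$ generates $\dba$ and the conclusion of Lemma~\ref{lem:proper} fails. Lemma~\ref{lem:periodic} gives $\SSS A\cong A[\,|x|\,]$, so $H_t(\SSS)=|x|\,t$. Thus the hypothesis on $\Sigma$ cannot be dropped.
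\end{example}

\begin{remark}
The proofs of Lemmas~\ref{lem:sequence} and~\ref{lem:periodic} do not presuppose that $\SSS$ preserves $\dba$. Together with their versions for left modules, they show that $DA$ is perfect on both sides. So the existence of the Serre functor, which for trivial gradings is the theorem of Geiss and Reiten \cite{GR05}, comes out of the same computation.
\end{remark}

\end{document}
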